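\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{coro}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{A structure theorem for semi-parallel immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the structure of semi-parallel isometric immersions into space forms, in every dimension and codimension. On a dense open set they arise from normally flat immersions of flat spaces by attaching fibres of four kinds. As applications we decide which symmetric $R$-spaces are characterised by their second fundamental form, find the metrics that admit local semi-parallel immersions, and prove Lumiste's conjecture on manifolds of conullity two.
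\end{abstract}

\maketitle

\section{Introduction}

Submanifolds of space forms whose second fundamental form $\alpha$ is parallel are completely understood. In Euclidean space they are, by the work of Ferus \cite{F}, products of affine subspaces and standard embeddings of symmetric $R$-spaces. The hyperbolic case was settled in \cite{BR,Tak}. The integrability condition of $\nabla\alpha=0$ is the pointwise equation $R\cdot\alpha=0$, whose solutions are called {\it semi-parallel}. They are the submanifolds having, at each point, contact of order two with some parallel submanifold \cite{Lbook}.

This class contains all immersions with $\nabla^k\alpha=0$ for some $k$. Kath and Nagy \cite{KN} showed this on the way to their theorem that such immersions split locally into a parallel factor and a flat, normally flat one. Their argument rests on the identity $\nabla R=0$, which fails for general semi-parallel immersions. A three-dimensional round cone, for instance, is semi-parallel but is neither locally symmetric nor a product.

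The intrinsic equation $R\cdot R=0$ was solved, on a dense open set, by Szab\'o \cite{Sz} in 1982. The extrinsic problem has been studied since Deprez treated surfaces and hypersurfaces \cite{De1,De2}. Dillen and N\"olker \cite{DN} solved it when the normal bundle is flat. Lumiste treated dimension three, codimension two, and the submanifolds osculating various particular $R$-spaces, among them the Veronese, Segre and Pl\"ucker embeddings; his monograph \cite{Lbook} gives an overview. To our knowledge the general case has remained open. We prove\\[1ex]
{\bf Theorem } {\it An isometric immersion into a space form is semi-parallel if and only if, near each point of a dense open set, it is an admissible multi-rotation of a normally flat immersion of a flat space. Each fibre is an umbilical submanifold, a standard symmetric $R$-space with constant warping function, an isotropic immersion of Veronese type, or a spiralling round sphere.}\\[1ex]
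The precise statement is Theorem \ref{main}. The construction, given in Definitions \ref{rot} and \ref{adm}, extends N\"olker's warped products of immersions \cite{No} by allowing complex warping functions. As in \cite{De1,DN,KN}, the flat and the isotropic pieces are building blocks of the description. They depend on arbitrary functions; see Proposition \ref{exist} for the isotropic ones.

For the proof we split the tangent space into blocks, each modelled on an irreducible parallel submanifold. The Codazzi equation places certain derivatives of $\alpha$ in the first prolongation of the space of shape operators of a block. Apart from the Veronese case this prolongation has dimension at most one. Two positivity arguments then leave, among the non-umbilical blocks, only the Veronese blocks and one series of Segre blocks free to deform. No case by case inspection of $R$-spaces is needed. Prolongations play a similar role in the projective rigidity theorems of Hwang--Yamaguchi \cite{HY} and Landsberg \cite{La}.

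Section \ref{appl} answers three questions from Lumiste's work. First, in dimension $m\geq2$ every irreducible symmetric $R$-space other than $\R P^m$ and $(S^1\times S^{m-1})/\mathbb Z_2$ is characterised, like the round sphere, by the pointwise shape of its second fundamental form. This is the problem of umbilic-likeness in \cite{Lbook}. Second, semi-parallel submanifolds of conullity two are of planar type, as conjectured and partly verified in \cite{L01,L03,L04}. Third, we determine which metrics are locally induced by semi-parallel immersions into Euclidean space, a question raised in \cite{L03}. We also show that completeness rules out all warping.

\section{Structure results}

We regard the simply connected space form $M^n(c)$ as a submanifold of a flat space $\E$. For $c=0$ it is $\E=\R^n$ itself. Otherwise it is the quadric $\la p,p\ra=1/c$, or one sheet of it, in Euclidean or Lorentzian $\R^{n+1}$. Manifolds are smooth and connected, $\partial$ is the flat derivative of $\E$, and a subspace used as a subscript denotes orthogonal projection.

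For an isometric immersion $f:(M,g)\to M^n(c)$, the letter $\alpha$ always denotes the second fundamental form {\it in $\E$}. It differs from the one in $M^n(c)$ by the parallel tensor $-c\,g\otimes f$. For $c\ne0$ we have $\la\alpha,f\ra=-g$, and $f^\perp$ is Euclidean. We put $\la A_\xi X,Y\ra=\la\alpha(X,Y),\xi\ra$ and $(X\wedge Y)Z=\la Y,Z\ra X-\la X,Z\ra Y$. The Codazzi equation says that $\nabla\alpha$ is totally symmetric, and the Gauss and Ricci equations read
\begin{equation}\label{GR}
\begin{split}
R(X,Y)Z&=A_{\alpha(Y,Z)}X-A_{\alpha(X,Z)}Y,\\
R^\perp(X,Y)\xi&=\alpha(X,A_\xi Y)-\alpha(A_\xi X,Y).
\end{split}
\end{equation}

\begin{defi}
The immersion $f$ is semi-parallel if
\begin{equation}\label{sp}
R^\perp(X,Y)\alpha(Z,Z')=\alpha(R(X,Y)Z,Z')+\alpha(Z,R(X,Y)Z')
\end{equation}
for all $X,Y,Z,Z'$ in $TM$.
\end{defi}

By \eqref{GR} this is an algebraic condition on $\alpha$ at each point. Let $\ker R=\{X:R(TM,TM)X=0\}$. A point is {\it regular} if $\dim\ker R$ is constant near it. Regular points form a dense open set.

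A {\it spherical} submanifold $S\subset M^n(c)$ is a complete, totally umbilical submanifold of dimension at least two. For $c=0$ it is an affine subspace or a round sphere. For $c\neq0$ it is the intersection of $M^n(c)$ with an affine subspace. If $-a$ is its mean curvature vector in $\E$ at a point $o$, then
\begin{equation}\label{sph}
u+\tfrac12\la u,u\ra a\in T_oS\qquad\text{whenever } o+u\in S,
\end{equation}
and the mean curvature vector at $o+u$ is $-(a+\la a,a\ra u)$.

Let $S_1,\dots,S_r$ be spherical submanifolds through $o$, with corresponding vectors $a_i$. Put $T_i=T_oS_i$ and $W_i=T_i+\R a_i$. Some indices may be declared {\it spiral}. For these, $S_i$ must be a round sphere, and we choose a Euclidean subspace $W_i\oplus IW_i\subset\E$ with an orthogonal complex structure $I$ such that $IW_i\perp W_i$ and $IW_i\subset T_oM^n(c)$. We then replace $T_i$ and $W_i$ by $T_i\oplus IT_i$ and $W_i\oplus IW_i$.

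\begin{defi}\label{rot}
Assume that
\begin{itemize}
\item[(i)] the spaces $W_1,\dots,W_r$ are mutually orthogonal;
\item[(ii)] $f_i:(M_i,g_i)\to S_i$, $1\le i\le r$, are isometric immersions with $\dim M_i\geq2$, and are local isometries for spiral $i$;
\item[(iii)] $f_0:(M_0,g_0)\to M^n(c)$ is an isometric immersion with $f_0-o\perp T_i$ for all $i$;
\item[(iv)] $w_i=1+\la f_0-o,a_i\ra$ is positive if $i$ is not spiral, and $w_i=1+\la f_0-o,a_i\ra+\la f_0-o,Ia_i\ra I$ is nowhere zero if $i$ is spiral.
\end{itemize}
The multi-rotation with profile $f_0$ and fibres $f_i$ is the map
\begin{equation}\label{mr}
f(x_0,\dots,x_r)=f_0(x_0)+\sum_{i=1}^r w_i(x_0)\,(f_i(x_i)-o).
\end{equation}
\end{defi}

We allow $r=0$, and $M_0$ may be a point. Without spiral indices this is a warped product of immersions in the sense of \cite{No}. Locally write $w_i=\rho_ie^{I\theta_i}$ with $\rho_i>0$, where $\theta_i=0$ if $i$ is not spiral. Let $\alpha_i$ be the second fundamental form of $f_i$ in $\E$, and let $\zeta_i$ be the component of $-\rho_i^{-1}e^{I\theta_i}a_i$ normal to $f_0$.

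\begin{defi}\label{adm}
A multi-rotation is admissible if $M_0$ is flat, $f_0$ has flat normal bundle, the vector fields $\grad\rho_i$ on $M_0$ are parallel and mutually orthogonal, and the following holds, where $\tau_i=|\grad\rho_i|^2$. Each non-spiral index satisfies one of the conditions
\begin{itemize}
\item[(U)] $f_i$ is totally umbilical;
\item[(R)] $\tau_i=0$ and $f_i$ is an open part of the standard embedding of an irreducible symmetric $R$-space in a Euclidean affine subspace of $\E$;
\item[(V)] $M_i$ is a surface or has constant curvature, its curvature $K_i$ exceeds $\tau_i$, and $\la\alpha_i(X,X),\alpha_i(X,X)\ra=4K_i-3\tau_i$ for all unit vectors $X$.
\end{itemize}
Each spiral index satisfies
\begin{itemize}
\item[(S)] $d\theta_i$ is nowhere zero and $\alpha_0(\grad\theta_i,Z)=d\theta_i(Z)\zeta_i$ for all $Z$ in $TM_0$.
\end{itemize}
\end{defi}

We can now state the main result.

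\begin{teo}\label{main}
Every admissible multi-rotation is a semi-parallel immersion into $M^n(c)$. Conversely, every semi-parallel isometric immersion into $M^n(c)$ is an admissible multi-rotation near each regular point.
\end{teo}

The proof occupies the rest of this section. We first compute the second fundamental form of \eqref{mr}.

\begin{lema}\label{form}
A multi-rotation is an immersion into $M^n(c)$ with induced metric $g_0+\sum\rho_i^2g_i$. Moreover:
\begin{itemize}
\item[(i)] given a point, the data can be replaced by congruent data, without changing $f$ or the $w_i$, so that $f_i(x_i)=o$ for all $i\geq1$;
\item[(ii)] at such a point, for $Z,Z'\in TM_0$ and $X,Y\in TM_i$,
\begin{gather*}
\alpha(Z,Z')=\alpha_0(Z,Z'),\qquad \alpha(Z,X)=d\theta_i(Z)\,If_*X,\\
\alpha(X,Y)=\rho_i\beta_i(X,Y)+g(X,Y)\zeta_i,
\end{gather*}
where $\beta_i$ is the second fundamental form of $f_i$ in $S_i$, and $\alpha(TM_i,TM_j)=0$ for distinct $i,j\geq1$;
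\item[(iii)] $\rho_i\rho_j\la\zeta_i,\zeta_j\ra=\la a_i,a_j\ra-\la\grad\rho_i,\grad\rho_j\ra$;
\item[(iv)] $\Hess\rho_i=\rho_i\,(d\theta_i\otimes d\theta_i-\la\alpha_0,\zeta_i\ra)$ on $M_0$.
\end{itemize}
\end{lema}

\begin{proof}
(i) Fix $u_i=f_i(x_i)-o$ and view the $w_i$ as affine functions on $o+(\sum T_i)^\perp$. By \eqref{sph} and its derivative along $S_i$, the affine map $\Phi(v)=v+\sum w_i(v)u_i$ on this space is isometric. Its image is orthogonal to $T_{o+u_i}S_i$, and also to $IT_{o+u_i}S_i$ for spiral $i$. Its differential sends $a_i$ to $a_i'=a_i+\la a_i,a_i\ra u_i$ and $Ia_i$ to $Ia_i'$. For $c\ne0$ it is linear, so $f$ takes values in $M^n(c)$. Now replace $o$, $f_0$, $f_i$ by $\Phi(o)$, $\Phi\circ f_0$, $f_i+\sum_{j\neq i}u_j$.

(ii) and the metric follow by differentiating \eqref{mr} at such a point.

(iii), (iv) Put $n_i=e^{I\theta_i}a_i$. The definition of $w_i$ gives $\la df_0,n_i\ra=d\rho_i$ and, for spiral $i$, $\la df_0,In_i\ra=\rho_i\,d\theta_i$. Thus $n_i=\grad\rho_i-\rho_i\zeta_i$, which yields (iii). Differentiating $\la df_0,n_i\ra=d\rho_i$ yields (iv).
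\end{proof}

From now on $f:M\to M^n(c)$ is semi-parallel. Let $\A$ be the space of shape operators at a point $x$. For an $\A$-invariant subspace $E\subset T_xM$ of dimension $d\geq1$, let $P_E$ be the projection onto $E$ and put
$$N_E=\spn\alpha(E,E),\qquad \eta=\tfrac1d\tr(\alpha|_E),\qquad\kappa=\la\eta,\eta\ra .$$
We call $E$ {\it umbilical} if $\alpha=g\otimes\eta$ on $E$. We call it {\it irreducible} if $d\geq2$ and $E$ has no proper non-zero $\A$-invariant subspace. The next lemma is the pointwise form of the known decomposition of parallel submanifolds \cite{F,BR,Lbook}.

\begin{lema}\label{dec}
There is an orthogonal decomposition $T_xM=\bigoplus E_k$ into umbilical and irreducible subspaces such that
\begin{itemize}
\item[(i)] $\alpha(E_k,E_l)=0$ and $N_{E_k}\perp N_{E_l}$ for $k\ne l$;
\item[(ii)] $A_{\eta_k}=\kappa_kP_{E_k}$;
\item[(iii)] if $E_k$ is irreducible, then $\kappa_k>0$ and $N_{E_k}$ is Euclidean.
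\end{itemize}
\end{lema}

\begin{proof}
(i) Split $T_xM$ orthogonally into minimal $\A$-invariant subspaces. Let $X,X'$ lie in one of them and $Y,Y'$ in another. Then $R^\perp(X,Y)=0$, so \eqref{sp} gives
\begin{equation}\label{two}
\alpha(A_{\alpha(X,X')}Y,Y')=\alpha(X',A_{\alpha(Y,Y')}X).
\end{equation}
The right hand side is symmetric in $Y,Y'$. Hence $A_{\alpha(X,X')}$ commutes with $\A$ on the second subspace and is scalar there. Exchanging roles, we find $\la\alpha(X,X'),\alpha(Y,Y')\ra=b\la X,X'\ra\la Y,Y'\ra$ for some $b\in\R$. If $b\neq0$, then \eqref{two} shows that both subspaces are umbilical with the same $\eta$. It remains to collect the umbilical subspaces with equal $\eta$.

(ii) By (i), $R(X,Y)$ preserves $E_k$. The trace of \eqref{sp} over $E_k$ gives $R^\perp\eta_k=0$. So $A_{\eta_k}$ commutes with $\A$ and is scalar on $E_k$. Its trace identifies the scalar as $\kappa_k$. It vanishes on $E_k^\perp$ by (i).

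(iii) On $E_k$ the form $\alpha^0=\alpha-g\otimes\eta_k$ is non-zero and orthogonal to $\eta_k$, and also to $f$ if $c\neq0$. Its values therefore span a Euclidean space. Let $A_1,A_2,\dots$ be the shape operators of an orthonormal basis of that space. The contraction of \eqref{sp} which occurs in Simons' formula \cite{Si} reads
$$0=d_k\kappa_k|\alpha^0|^2-\sum_{a,b}|[A_a,A_b]|^2-\sum_{a,b}(\tr A_aA_b)^2 ,$$
and the claim follows.
\end{proof}

A {\it block} is an umbilical or irreducible subspace $E$ with $\kappa\neq0$ and $N_E\perp\alpha(E^\perp,E^\perp)$. As in (ii), $P_E$ is then a shape operator commuting with $\A$, so it is scalar on each $E_k$. Hence the blocks are exactly the $E_k$ with $\kappa_k\ne0$, and distinct blocks are orthogonal. A block is {\it curved} if $d\geq2$. The tensor $R$ is the direct sum of its restrictions to the curved blocks. The {\it type} of a block is the class of $|\kappa|^{-1/2}\alpha|_E$ up to isometries of $E$ and $N_E$.

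We need two known results. The first is due to Ferus \cite{F}; see \cite{BR,Lbook} for the fact that only \eqref{sp} is required. The second goes back to Kobayashi and Nagano \cite{KoN}; see \cite[\S5]{Ya}.

\begin{teo}\label{known}
Let $E$ be an irreducible block. For $X,Y\in E$ put $L(X,Y)=A_{\alpha(X,Y)}+R(X,Y)\in\mathfrak{gl}(E)$.
\begin{itemize}
\item[(i)] There is a real simple graded Lie algebra $\g_{-1}\oplus\g_0\oplus\g_1$ with $\g_{\pm1}\cong E$ and $\g_0=\spn L(E,E)$, whose bracket $\g_{-1}\times\g_1\to\g_0$ is a multiple of $L$. The form $\alpha|_E$ is the second fundamental form of a standard embedding of the associated symmetric $R$-space. In particular there are finitely many types in each dimension.
\item[(ii)] Suppose that $\g_0$ is neither $\mathfrak{gl}(E)$ nor $\mathfrak{gl}_{\mathbb C}(E)$ for a complex structure on $E$. Then $\g_1$ is the full first prolongation of $\g_0$. That is, every linear map $X\mapsto G_X\in\g_0$ with $G_XY=G_YX$ has the form $G_X=L(X,v)$ for some $v\in E$.
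\end{itemize}
\end{teo}

When $\g_0=\mathfrak{gl}(E)$ the model is the Veronese embedding of $\R P^d$, and we call $E$ a {\it Veronese} block. Equivalently, for some $K_0>0$,
\begin{equation}\label{ver}
A_{\alpha(X,Y)}Z=K_0\big(2\la X,Y\ra Z+\la X,Z\ra Y+\la Y,Z\ra X\big)\quad\text{on }E.
\end{equation}
For any irreducible block, let $\PP$ be the space of linear maps $\phi:E\to N_E$ such that $\la\alpha(X,Y),\phi Z\ra$ is totally symmetric.

\begin{lema}\label{prol}
Let $E$ be an irreducible block which is not Veronese. Then one of the following holds:
\begin{itemize}
\item[(i)] $E\cap\ker R=0$ and $\PP=0$;
\item[(ii)] $E\cap\ker R$ is spanned by a unit vector $e$. With $\lambda=\sqrt\kappa$, the map $J=\lambda^{-1}\alpha(e,\cdot)$ is an isometry of $E$ onto $N_E$, and
$$\eta=\lambda Je,\qquad R^\perp(X,Y)J=JR(X,Y),\qquad \PP=\R J.$$
\end{itemize}
\end{lema}

\begin{proof}
We claim that $\PP=\{\alpha(v,\cdot):v\in E\cap\ker R\}$. These maps lie in $\PP$ by the Gauss equation. Conversely let $\phi\in\PP$. The symmetric operators $G_X=A_{\phi X}$ lie in $\g_0$ and satisfy $G_XY=G_YX$.

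Suppose that $\g_0=\mathfrak{gl}_{\mathbb C}(E)$. The complex structure $j$ is skew, since $\g_0$ and hence its centre are stable under transposition. Then $G_{jX}=jG_X$ is both symmetric and skew, so $\phi=0$. In all other cases $G_X=L(X,v)$ by Theorem \ref{known}. The skew and symmetric parts of this equation give $v\in\ker R$ and $\phi=\alpha(v,\cdot)$. This proves the claim.

For $v,v'\in E\cap\ker R$, the vector $\alpha(v,v')$ is annihilated by $R^\perp$. Its shape operator is therefore scalar on $E$, whence $\alpha(v,v')=\la v,v'\ra\eta$. If $e\in E\cap\ker R$ is a unit vector, the Gauss equation gives
$$\la\alpha(e,X),\alpha(e,Y)\ra=\la\eta,\alpha(X,Y)\ra=\kappa\la X,Y\ra .$$
So $J$ is isometric and $E\cap\ker R=\R e$.

Let $\xi\in N_E$ be orthogonal to $JE$, so that $A_\xi e=0$. By \eqref{sp} we have $R^\perp(X,e)\xi=0$, that is, $\alpha(A_\xi X,e)=0$. Hence $A_\xi=0$ and $\xi=0$, so $J$ is onto. Finally, $R^\perp J=JR$ is \eqref{sp} with $Z=e$.
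\end{proof}

In case (ii) we call $E$ a {\it Jordan} block and put
$$B_X=A_{JX}|_E,\qquad C(X,Y,Z)=\la B_XY,Z\ra=\la\alpha(X,Y),JZ\ra .$$
The form $C$ is totally symmetric, it is annihilated by $R$, and $B_e=\lambda\,\mathrm{Id}$.

For every curved block let $D=E\cap(\ker R)^\perp$. Then $\dim D\geq2$, and $D=E$ unless $E$ is a Jordan block. For a Jordan block, $C|_D$ is trace-free because $\eta=\lambda Je$. If $C|_D=0$ we call $E$ a {\it Segre} block. In this case
\begin{equation}\label{seg}
\alpha(e,e)=\eta,\quad\alpha(e,X)=\lambda JX,\quad\alpha(X,Y)=\la X,Y\ra\eta\qquad(X,Y\in D).
\end{equation}
This is the second fundamental form of the parallel submanifold $\{e^{\ii t}z: z\in\R^d,\ |z|=1/\lambda\}$ of $\mathbb C^d$, the Segre embedding of $(S^1\times S^{d-1})/\mathbb Z_2$. Irreducible blocks that are neither Veronese nor Segre will be called {\it rigid}.

\begin{lema}\label{stab}
The following hold:
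\begin{itemize}
\item[(i)] if $E_\nu$ are blocks at points $x_\nu\to x$ and $\inf|\kappa_\nu|>0$, then a subsequence has constant type and converges to a block of that type at $x$;
\item[(ii)] every block at $x$ extends, uniquely near $x$, to a smooth distribution of blocks of the same type.
\end{itemize}
\end{lema}

\begin{proof}
(i) By Theorem \ref{known} we may assume that the type is constant and that $E_\nu\to E$. The orthogonality conditions and umbilicity pass to the limit, and $\kappa\neq0$. The tensors $\kappa_\nu^{-1}\la\alpha,\alpha\ra$ on $E_\nu$ lie in a single $O(d)$-orbit, so their limit does too. This tensor determines the operators $A_{\alpha(X,Y)}$ on $E$ up to scale. Hence irreducibility and the type are preserved as well.

(ii) The smooth operator $A_{\tr\alpha}$ equals $\sum d_k\kappa_kP_{E_k}$ at each point. Let $V$ be its smooth spectral subbundle which at $x$ is the eigenspace containing the given block $E$. For $y$ near $x$, the space $V_y$ is a sum of blocks with $|\kappa|$ bounded away from zero. By (i), each of them is close to a block of the same type in $V_x$. Since distinct blocks are orthogonal, this correspondence is bijective.

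The symmetric endomorphisms of $V_y$ that commute with $\A$ and with all $R(X,Y)$ are exactly the linear combinations of the projections onto these blocks. They form the kernel of a smooth bundle map and have constant dimension, so they form a smooth bundle. Take a section equal to $P_E$ at $x$. Its spectral subbundle for the eigenvalues near $1$ is the required extension. Uniqueness holds because distinct blocks are orthogonal.
\end{proof}

In the next five propositions $E$ is a smooth local distribution of curved blocks of constant type, and $N=N_E$. We write $\nabla'$ for the connections induced on $E$ and $N$ by projection.

\begin{pro}\label{first}
There is a section $h_E$ of $E^\perp$ such that, for sections $X,Y$ of $E$ and $Z,Z'$ of $E^\perp$:
\begin{itemize}
\item[(i)] $(\nabla_XY)_{E^\perp}=\la X,Y\ra h_E$, $\ Z\kappa=2\kappa\la h_E,Z\ra$, and
\begin{equation}\label{mixed}
(\nabla_Z\alpha)(X,Y)=\la h_E,Z\ra\alpha(X,Y)-\la X,Y\ra\alpha(h_E,Z);
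\end{equation}
\item[(ii)] $(\nabla_ZZ')_E\in\ker R$;
\item[(iii)] if $E$ is irreducible and $\xi$ is either $\eta/\kappa$ or a normal field orthogonal to $N$, then $X\mapsto(\nabla^\perp_X\xi)_N$ belongs to $\PP$.
\end{itemize}
\end{pro}

\begin{proof}
(i) Put $\Theta X=-(\nabla_XZ)_E$. The Codazzi equation gives
$$(\nabla_Z\alpha)(X,Y)=(\nabla_X\alpha)(Y,Z)=\alpha(\Theta X,Y)-\alpha(\nabla_XY,Z).$$
The last term is orthogonal to $N$, so $\alpha(\Theta X,Y)$ is symmetric in $X,Y$. Pairing with $\eta$ shows that $\Theta$ is symmetric, and then $\Theta$ commutes with $\A$. If $E$ is irreducible, $\Theta$ is therefore scalar. If $E$ is umbilical, the left hand side equals $\la X,Y\ra\nabla_Z^\perp\eta$, and again $\Theta$ is scalar. Writing $\Theta=\la h_E,Z\ra\,\mathrm{Id}$ gives the first formula and \eqref{mixed}. The trace of \eqref{mixed}, paired with $\eta$, gives the formula for $Z\kappa$.

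(ii) The tensor $R$ is a direct sum with respect to $E\oplus E^\perp$. Hence $(\nabla_ZR)(X,Y)Z'=-R(X,Y)\nabla_ZZ'$ lies in $E$, whereas $(\nabla_XR)(Y,Z)Z'=-R(\nabla_XY,Z)Z'$ lies in $E^\perp$. The second Bianchi identity now gives $R(X,Y)\nabla_ZZ'=0$.

(iii) On $E$ the form $\la\alpha,\xi\ra$ is a constant multiple of $g$. Differentiating gives $\la\alpha(Y,Y'),\nabla^\perp_X\xi\ra=-\la(\nabla_X\alpha)(Y,Y'),\xi\ra$ for $Y'\in E$, which is totally symmetric.
\end{proof}

\begin{pro}\label{jordan}
Let $E$ be a Jordan block. There are a function $\mu$ and a normal field $\nu\perp N$ such that, for all $U\in TM$:
\begin{itemize}
\item[(i)] $\nabla'_UJ=0$, $\ \nabla'_Ue=\mu U_D$ and $\grad\log\lambda=h_E-\mu e$;
\item[(ii)] $(\nabla^\perp_UJY)_{N^\perp}=\la U,Y\ra\nu$ if $Y\in D$, or if both $U$ and $Y$ lie in $E$;
\item[(iii)] $\la\nu,\nu\ra=|h_E|^2$.
\end{itemize}
\end{pro}

\begin{proof}
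(i) We have $\eta/\kappa=Je/\lambda$ and $\PP=\R J$. By Proposition \ref{first}, (iii) there is a function $\mu$ with $\nabla'_X(Je/\lambda)=(\mu/\lambda)JX$ for $X\in E$. Equivalently,
\begin{equation}\label{mu}
X\log\lambda=-\mu\la X,e\ra,\qquad\nabla'_X(Je)=\mu JX_D .
\end{equation}
Consider the skew endomorphisms $\Omega_U=J^{-1}\nabla'_UJ$ of $E$. For $U,X,Y,Y'\in E$,
\begin{equation}\label{psi}
\la(\nabla_U\alpha)(X,Y),JY'\ra=(\nabla'_UC)(X,Y,Y')-\la Y,B_X\Omega_UY'\ra .
\end{equation}
The left hand side is symmetric in $U,X$. Take the part that is skew in $Y,Y'$, and write $\{\,,\}$ for the anticommutator. We obtain $\{B_X,\Omega_U\}=\{B_U,\Omega_X\}$. For $X=e$ this reads
$$2\lambda\Omega_U=\{B_U,\Omega_e\}.$$

Next put $U=X=e_a$ in \eqref{psi} and sum over an orthonormal basis of $E$. By the Codazzi equation the left hand side becomes $d\,\la\nabla'_Y\eta,JY'\ra$, which is symmetric in $Y,Y'$ by \eqref{mu}. Hence $\sum_a\{B_{e_a},\Omega_{e_a}\}=0$. Taking the inner product with $\Omega_e$ gives
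$$0=\sum_a\la\Omega_{e_a},\{B_{e_a},\Omega_e\}\ra=2\lambda\sum_a|\Omega_{e_a}|^2 .$$
So $J$ is parallel along $E$, and $\nabla'_Xe=\mu X_D$ by \eqref{mu}.

By Proposition \ref{first}, (i), the $N$-valued form $\lambda^{-1}\alpha|_E$ is $\nabla'$-parallel along $E^\perp$. Hence so are $\lambda^{-2}R|_E$, $e$ and $J$. The formula for $\grad\log\lambda$ follows from the same statement and \eqref{mu}.

(ii) By Proposition \ref{first}, (iii) there is $\nu\perp N$ with $(\nabla_X^\perp\xi)_N=-\la\nu,\xi\ra JX$ for $X\in E$ and $\xi\perp N$. This is the claim for $U,Y\in E$. For $Z\in E^\perp$ and $Y\in D$, equation \eqref{mixed} shows that $(\nabla_Z\alpha)(e,Y)\in N$, so $\nabla_Z^\perp JY\in N$.

(iii) For $X,Y\in E$ the curvature of $\nabla'$ on $E$ is $R(X,Y)+|h_E|^2X\wedge Y$. By (ii) its curvature on $N$ is $R^\perp(X,Y)+\la\nu,\nu\ra JX\wedge JY$. The map $J$ intertwines these two operators by (i). It also intertwines $R$ and $R^\perp$.
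\end{proof}

Put $h=h_E-\mu e$ for a Jordan block, and $h=h_E$ otherwise. Thus $h$ is a section of $D^\perp$.

\begin{pro}\label{warp}
For $U\in TM$, sections $Y$ of $D$, and $Z\in D^\perp$ we have:
\begin{itemize}
\item[(i)] $(\nabla_UY)_{D^\perp}=\la U,Y\ra h$ and $Z\kappa=2\kappa\la h,Z\ra$;
\item[(ii)] $\nabla_Uh=\la h,U\ra h-|h|^2U_D$;
\item[(iii)] locally $h=-\grad\log\rho$, where $\grad\rho$ has constant length and is parallel along $D^\perp$.
\end{itemize}
\end{pro}

\begin{proof}
(i) follows from Propositions \ref{first} and \ref{jordan}.

(ii) The $D$-component follows from (i). Put $\omega(U)=(\nabla_Uh)_{D^\perp}-\la h,U\ra h$. Computing the curvature by means of (i) gives
$$0=(R(U,U')Y)_{D^\perp}=\la U',Y\ra\omega(U)-\la U,Y\ra\omega(U').$$
Since $\dim D\geq2$, we can take for $U'=Y$ a unit vector in $D$ orthogonal to $U$. Hence $\omega=0$.

(iii) follows from (ii), which shows in particular that $\nabla h$ is symmetric.
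\end{proof}

\begin{pro}\label{rigid}
Let $E$ be a rigid block, or a Segre block with $h\equiv0$. Then $h\equiv0$, the distribution $E$ is parallel, and $f$ maps its leaves to open parts of standard embeddings of the corresponding $R$-space.
\end{pro}

\begin{proof}
We use the following form of Simons' argument \cite{Si}. Let $\sigma$ be a trace-free symmetric $k$-form of constant length on a manifold $F$, with values in a Euclidean bundle with metric connection. Suppose that $\nabla\sigma$ is totally symmetric and that the curvature acts on $\sigma$ as $s\,X\wedge Y$ for a function $s$. Commuting derivatives then gives
\begin{equation}\label{boch}
0=\tfrac12\Delta|\sigma|^2=|\nabla\sigma|^2+(\dim F+k-2)\,s\,|\sigma|^2 .
\end{equation}

{\it Step 1. The conclusions on $E$ and its leaves hold, and $h_E=0$, if $N$ and $\eta$ are $\nabla^\perp$-parallel along $E$.} Let $F$ be a leaf of $E$ and let $\sigma=\alpha|_E-g\otimes\eta$, with values in $N$. Its length is a non-zero constant, since $\kappa$ and the type are constant on $F$. Its derivative is $\nabla\alpha|_E$. The curvature of $F$ is $R+|h_E|^2X\wedge Y$ and that of $N$ is $R^\perp$. By \eqref{sp}, formula \eqref{boch} applies with $s=|h_E|^2$. Hence $h_E=0$ and $\nabla\alpha|_E=0$.

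It follows that the Euclidean space $E\oplus N$ is constant along $F$ and that $f|_F$ is parallel. By \cite{F} it is a standard embedding. For $X\in E$ and $Z,Z'\in E^\perp$ the Codazzi equation gives
$$\kappa\la\nabla_ZZ',X\ra=-\la(\nabla_Z\alpha)(Z',X),\eta\ra=\la\alpha(Z,Z'),\nabla^\perp_X\eta\ra=0 .$$
So $E$ is parallel.

By Proposition \ref{first}, (iii), Step 1 settles the case $\PP=0$. It remains to treat Jordan blocks.

{\it Step 2. A Jordan block with $C|_D\neq0$ has $h=0$.} Let $F$ be a leaf of $D$ and let $\sigma=C|_D$. This form is trace-free, and it has constant length because $\lambda$ is constant on $F$. By \eqref{psi} and $\Omega=0$, the tensor $\nabla'C$ is totally symmetric on $E$. On $D$, the difference $(\nabla^F_U\sigma-\nabla'_UC)(X,Y,Y')$ equals
$$-\lambda\mu\big(\la U,X\ra\la Y,Y'\ra+\la U,Y\ra\la X,Y'\ra+\la U,Y'\ra\la X,Y\ra\big),$$
so $\nabla^F\sigma$ is totally symmetric as well. The curvature of $F$ is $R+|h|^2X\wedge Y$, and $R$ annihilates $\sigma$. Now \eqref{boch} gives $h=0$.

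{\it Step 3. A Jordan block with $h\equiv0$ satisfies the hypothesis of Step 1.} Here $\mu=0$ and $h_E=0$, so $\la\nu,\nu\ra=0$. If $c\neq0$, differentiating $\la JY,f\ra=0$ for $Y\in D$ shows that $\nu\perp f$. In all cases $\nu=0$, so $N$ is parallel along $E$. By \eqref{mu}, so is $\eta$.
\end{proof}

\begin{pro}\label{segre}
Let $E$ be a Segre block. Put $p=h+\eta$ and $z=-p/|p|^2$. Locally:
\begin{itemize}
\item[(i)] $\lambda e=\grad\theta$ for a function $\theta$;
\item[(ii)] there is a constant Euclidean subspace $W\subset\E$ with a constant orthogonal complex structure $I$, equal to $J$ on $D$, such that $W$ is the orthogonal sum of $D\oplus\R z$ and $I(D\oplus\R z)$;
\item[(iii)] $\partial_Uz=U_D+(U\log\rho)z+(U\theta)Iz$ for $U\in TM$, and $f_W-z$ is constant;
\item[(iv)] the leaves of $D$ are mapped to open parts of round spheres with radius vector $z$.
\end{itemize}
\end{pro}

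\begin{proof}
Put $\vartheta=\lambda\la e,\cdot\ra$ and $q=-\lambda e-\mu Je+\nu$. Let $\nabla^D$ be the induced connection on $D$. For a section $Y$ of $D$, equation \eqref{seg} and Propositions \ref{jordan} and \ref{warp} give
\begin{equation}\label{frame}
\begin{split}
\partial_UY&=\nabla^D_UY+\vartheta(U)JY+\la U,Y\ra p,\\
\partial_UJY&=J\nabla^D_UY-\vartheta(U)Y+\la U,Y\ra q .
\end{split}
\end{equation}
The vectors $p,q$ are orthogonal to each other and to $D\oplus JD$. By Proposition \ref{jordan}, (iii), both have square length $\lambda^2+|h|^2$. Let $W=D\oplus JD\oplus\R p\oplus\R q$, and define $I$ by $IY=JY$ and $Ip=q$.

In $\E\otimes\mathbb C$ put $\hat Y=Y-\ii JY$ and $\hat p=p-\ii q$. Then \eqref{frame} becomes
$$\partial_U\hat Y=\widehat{\nabla^D_UY}+\ii\vartheta(U)\hat Y+\la U,Y\ra\hat p .$$
The curvature of $\nabla^D$ is $|p|^2\,U_D\wedge U'_D$. Since $\partial$ is flat, we obtain
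$$\ii\,d\vartheta(U,U')\hat Y+\la U',Y\ra\omega(U)-\la U,Y\ra\omega(U')=0,$$
where
$$\omega(U)=\partial_U\hat p+|p|^2\,\widehat{U_D}-\big(\la h,U\ra+\ii\vartheta(U)\big)\hat p .$$
By \eqref{frame}, $\omega(U)$ is orthogonal to $D\oplus JD$. Hence $d\vartheta=0$, which is (i). Then $\omega=0$, as in the proof of Proposition \ref{warp}. So the complex span of $\hat p$ and the vectors $\hat Y$ is constant. This span is the $\ii$-eigenspace of $I$, and (ii) follows.

The real part of $\omega=0$ gives the formula in (iii). Since $\la U,p\ra=\la U,h\ra$ and $\la U,q\ra=-\vartheta(U)$, its right hand side is $U_W$. So $f_W-z$ is constant. Finally, $f-z$, $|z|$ and $D\oplus\R z$ are constant along each leaf of $D$, which proves (iv).
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
Let $f$ be semi-parallel and let $\bar x$ be a regular point. Put $o=f(\bar x)$. Extend the curved blocks $E_1,\dots,E_r$ at $\bar x$ by Lemma \ref{stab}. Since $\dim\ker R$ is locally constant, there are no further curved blocks nearby.

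Let $D_i,h_i,\rho_i$ be as above, except that we now put $D_i=E_i$ for all rigid blocks. By Proposition \ref{rigid}, Proposition \ref{warp} remains true for these, with $h_i=0$. The indices of Segre blocks are declared spiral. Put $w_i=\rho_ie^{I\theta_i}$, with $\theta_i=0$ for the other indices, and normalise so that $w_i(\bar x)=1$. Let $D_0=(D_1\oplus\dots\oplus D_r)^\perp\subset\ker R$.

By Proposition \ref{warp}, (i), each $D_i^\perp$ with $i\geq1$ is totally geodesic, and $[D_i,D_j]\subset D_i+D_j$ for $i,j\geq1$. So $D_0^\perp,\dots,D_r^\perp$ are all integrable. Hence a neighbourhood of $\bar x$ is a product of manifolds $M_0\times\dots\times M_r$ with $TM_i=D_i$. Let $f_i$ be the restriction of $f$ to the $i$-th factor through $\bar x$.

For $j\neq i$, $j\geq1$, we have $h_i\perp D_j$ because $D_j^\perp$ is totally geodesic. So $h_i\in D_0$, and $w_i$ is a function on $M_0$. Differentiating $\la h_i,Y\ra=0$ along a unit section $Y$ of $D_j$ gives $\la h_i,h_j\ra=0$. Thus the fields $\grad\rho_i$ are mutually orthogonal, and they are parallel on $M_0$.

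The manifold $M_0$ is totally geodesic and flat, and $\alpha_0=\alpha|_{D_0}$. The space $D_0$ is the sum of umbilical spaces $E_k$ and of the lines $\R e$ of the Segre blocks. So $\alpha_0$ is diagonal in an orthonormal basis, and $f_0$ has flat normal bundle.

Let $X$ be a vector field lifted from $M_i$, $i\geq1$, and $Z$ one lifted from another factor. Then $\nabla_ZX=(Z\log\rho_i)X$ and $\alpha(Z,X)=(Z\theta_i)If_*X$. Hence $w_i^{-1}f_*X$ depends on $x_i$ only, and integration gives \eqref{mr}.

We check the conditions of Definition \ref{rot}. For non-spiral $i$ let $W_i$ be the span of all the spaces $f_*D_i$. For spiral $i$ let $W_i$ be the space of Proposition \ref{segre}; it is the span of all the spaces $f_*D_i\oplus JD_i$. The spaces being spanned depend on $x_i$ only, and at each point they are orthogonal for different $i$. Hence $W_i\perp W_j$ for $i\ne j$.

For spiral $i$ let $S_i$ be the sphere of Proposition \ref{segre}, (iv), so that $a_i=\bar z/|\bar z|^2$ with $\bar z=z(\bar x)$. Part (iii) of that proposition gives $(f_0-o)_{W_i}=(w_i-1)\bar z$, as required. If $c\neq0$, then $JD_i\perp f$, and $q\perp f$ by \eqref{frame}. So $I(T_oS_i+\R a_i)$ is tangent to $M^n(c)$.

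For non-spiral $i$ put $u=f_i(x_i)-o$. The relation $f_*D_0\perp f_*D_i$ reads $\la df_0+d\rho_i\,u,du\ra=0$. Integrating in $x_i$ and in $x_0$ gives
\begin{equation}\label{hull}
\la f_0(x_0)-o,u\ra+\tfrac12(\rho_i(x_0)-1)\la u,u\ra=0 .
\end{equation}
Let $S_i$ consist of the points $o+u\in M^n(c)$ with $u\in W_i$ that satisfy \eqref{hull} for all $x_0$. It contains $f_i(M_i)$, so $S_i-o$ spans $W_i$.

If $c\neq0$, the identity $\la u,u\ra=-2\la o,u\ra$ makes \eqref{hull} linear in $u$. It is also linear if $\rho_i\equiv1$. In these cases $S_i=M^n(c)\cap(o+W_i)$. Otherwise one of the equations \eqref{hull} defines a hypersphere of $o+W_i$. The others differ from its multiples by linear equations, which must hold on all of $W_i$. So $S_i$ is spherical in every case. Differentiating \eqref{hull} once and twice along $S_i$ at $u=0$ gives $f_0-o\perp T_i$ and $\rho_i=1+\la f_0-o,a_i\ra$. Hence $f$ is a multi-rotation.

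On the factor $M_i$ through $\bar x$ we have $\alpha_i=\alpha+g\otimes h_i$ and $|h_i|^2=\tau_i$. Umbilical blocks therefore give (U), and rigid blocks give (R) by Proposition \ref{rigid}. For a Veronese block, \eqref{ver} shows that all sectional curvatures of $M_i$ at a point equal $K_i=K_0+\tau_i$. It also shows that $\la\alpha_i(X,X),\alpha_i(X,X)\ra=4K_0+\tau_i$ for unit $X$. Together with Schur's lemma this is (V). For a Segre block, comparing \eqref{seg} with Lemma \ref{form} gives $\eta=\zeta_i$, and (S) follows from $\grad\theta_i=\lambda e$. So $f$ is admissible.

Now let $f$ be an admissible multi-rotation, and work at a point as in Lemma \ref{form}. By that lemma the $\zeta_i$ are mutually orthogonal and
$$\la\alpha_0,\zeta_i\ra=d\theta_i\otimes d\theta_i .$$
For spiral $j$ write $\grad\theta_j=\lambda_je_j$ with $|e_j|=1$. Condition (S) gives $\la\zeta_j,\zeta_i\ra=d\theta_i(e_j)^2$. So the $e_j$ are orthonormal and $\la\zeta_j,\zeta_j\ra=\lambda_j^2$.

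Put $E_j=TM_j\oplus\R e_j$ for spiral $j$ and $E_i=TM_i$ for the other $i\geq1$. Let $E_0$ be the orthogonal complement of the $e_j$ in $TM_0$. For $i\geq1$ the values of $\alpha|_{E_i}$ lie in $T_i+\R\zeta_i$, while $\alpha_0$ and all the $\zeta_j$ are orthogonal to every $T_i$. Hence $\alpha$ is the direct sum of its restrictions to $E_0,\dots,E_r$, and these have mutually orthogonal images. It suffices to check \eqref{sp} for each restriction.

On $E_0$ both $R$ and $R^\perp$ vanish. In case (U) the restriction is umbilical, in case (R) it is a rescaling of $\alpha_i$, and in case (S) it has the form \eqref{seg}. All of these satisfy \eqref{sp}. In case (V), Lemma \ref{form} gives
$$\la\alpha,\alpha\ra=\rho_i^2\big(\la\alpha_i,\alpha_i\ra-\tau_i\,g_i\otimes g_i\big)\quad\text{on }E_i .$$
The tensor $\la\alpha,\alpha\ra$ is determined by its full symmetrisation and by the curvature. So \eqref{ver} holds with $K_0=(K_i-\tau_i)/\rho_i^2$. By \eqref{GR} we then have $R(X,Y)=K_0\,X\wedge Y$ and $R^\perp(X,Y)\alpha(Z,Z)=2K_0\,\alpha((X\wedge Y)Z,Z)$, which is \eqref{sp}. $\square$

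\section{Applications}\label{appl}

We begin with the characterisation of $R$-spaces by their second fundamental form. The Segre and Pl\"ucker embeddings and several other classical cases, including the two exceptions below, were treated by Lumiste \cite{Lbook}.

\begin{coro}
Let $P$ be the standard embedding of an irreducible symmetric $R$-space of dimension $m\geq2$, other than the Veronese embedding of $\R P^m$ and the Segre embedding of $(S^1\times S^{m-1})/\mathbb Z_2$. Suppose that $f:M^m\to\R^n$ has, at each point, the second fundamental form of some submanifold similar to $P$. Then $f(M)$ lies in a single such submanifold. For the two excluded series the conclusion is false.
\end{coro}

\begin{proof}
The immersion is semi-parallel and $TM$ is a single block, which is umbilical or rigid. The first case is classical and the second is Proposition \ref{rigid}.

For the Segre series, take Lumiste's logarithmic spiral tubes $(t,z)\mapsto t^{1+\ii b}z\in\mathbb C^m$, where $t>0$, $z\in S^{m-1}$ and $b\neq0$. They satisfy (S), and their scalar curvature is not constant.

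For the Veronese series, let $\psi_k$ be the equivariant isometric immersion of the unit sphere $S^m$ by spherical harmonics of degree $k$. For unit $X$, the number $\ell_k=|\alpha(X,X)|^2$ is a constant. We have $\ell_1=1$, and $\ell_k>4$ for large $k$ because $|\Delta\psi_k|^2=mk(k+m-1)$. Choose $s\in(0,1)$ with $s^2+(1-s^2)\ell_k=4$. Then $(s\psi_1,\sqrt{1-s^2}\,\psi_k)$ satisfies \eqref{ver} and embeds $S^m$, so its image lies in no copy of $\R P^m$.
\end{proof}

A manifold has conullity two if $\ker R$ has codimension two everywhere. It is of {\it planar} type if $X\mapsto(\nabla_XZ)_D$ is scalar on $D=(\ker R)^\perp$ for every section $Z$ of $\ker R$. Equivalently, it has infinitely many asymptotic foliations; see \cite{L01}. The following was conjectured by Lumiste \cite{L01,L04}.

\begin{coro}
A semi-parallel submanifold of a space form which has conullity two is of planar type.
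\end{coro}

\begin{proof}
There is exactly one curved block, and Proposition \ref{warp}, (i) applies.
\end{proof}

We turn to complete manifolds. Recall that an isometric immersion of a Riemannian product $M_1\times M_2$ into $M^n(c)$ with $\alpha(TM_1,TM_2)=0$ is a product immersion. This is due to Moore \cite{Mo} for $c=0$ and to Molzan in general; see \cite{No,KN}.

\begin{teo}
Let $f:M\to M^n(c)$ be semi-parallel, with $M$ complete and simply connected. Then $f$ is the product of
\begin{itemize}
\item[(i)] a parallel immersion;
\item[(ii)] immersions of round spheres of dimension at least three satisfying $\la\alpha(X,X),\alpha(X,X)\ra=4K|X|^4$, where $K$ is the curvature;
\item[(iii)] an immersion which, on a dense open set, is locally the product of a normally flat immersion of a flat space and of surfaces satisfying the equation in {\rm(ii)}.
\end{itemize}
If $f$ is real analytic, the splitting in {\rm(iii)} is global as well.
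\end{teo}

\begin{proof}
Suppose that $h\neq0$ at some point, for some curved block $E$. Let $\gamma$ be the unit speed geodesic starting there in the direction of $h$. Continue $E$ along $\gamma$ on a maximal interval $[0,t_0)$. By Proposition \ref{warp} we have $h=s\gamma'$ along $\gamma$, with $s'=s^2$ and $\kappa'=2s\kappa$. So $t_0\leq1/s(0)$ and $|\kappa|$ increases. By Lemma \ref{stab}, $E$ accumulates at a block at $\gamma(t_0)$. The local extension of that block continues $E$ beyond $t_0$, a contradiction. Hence $h\equiv0$ for all curved blocks. By Propositions \ref{warp} and \ref{rigid}, they are all parallel.

Unless $E$ is a two-dimensional Veronese block, $\kappa$ is then locally constant. This follows from Proposition \ref{rigid}, the Codazzi equation or Schur's lemma, according to the type. By Lemma \ref{stab}, the blocks of one such type with a given value of $\kappa$ form a covering space of $M$. They therefore define global parallel distributions. The de Rham theorem and the criterion recalled above split off the factors (i) and (ii). The curved blocks of the remaining factor are parallel two-dimensional Veronese blocks, which gives (iii) near its regular points.

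In the analytic case, local parallel distributions extend to all of $M$, and the identities involved persist.
\end{proof}

Finally we determine the metrics that occur. This requires an existence result for fibres of kind (V); for $\tau=0$ compare \cite{L03} and the references there. The proof adapts Nash's perturbation method \cite{Na} to second derivatives.

\begin{pro}\label{exist}
Let $\tau\in\{0,1\}$ and let $(F,g)$ be a smooth surface with curvature $K>\tau$. Every point of $F$ has a neighbourhood with an isometric immersion into a Euclidean space such that $|\alpha(X,X)|^2=(4K-3\tau)|X|^4$. For $\tau=1$ its image can be taken in the unit sphere.
\end{pro}

\begin{proof}
We may assume that a neighbourhood of the given point $x$ lies in a closed Riemannian surface $\Sigma$. Primes denote derivatives along geodesics, regarded as symmetric tensors. For a map $\varphi$ into a Euclidean space put
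$$\DD\varphi=(|\varphi|^2,|\varphi'|^2,|\varphi''|^2).$$
This operator is additive under direct sums of maps. Let $\ell=4K-3\tau$. Choose $b>0$ with $b^{-2}<K(x)$, taking $b=1$ if $\tau=1$. We must solve $\DD\varphi=Q$ near $x$, where $Q=(b^2,g,\ell g^2)$.

For a symmetric function $\Gamma(y,z)$ define $\DD\Gamma$ by the derivatives $\partial_t^j\partial_{t'}^j\Gamma(\gamma(t),\gamma(t'))$, $j=0,1,2$, at $t=t'=0$, along geodesics $\gamma$. For $\Gamma=\la\varphi(y),\varphi(z)\ra$ this is $\DD\varphi$. If $\delta$ is the distance between $y$ and $z$, then
$$\Gamma_0=b^2-\tfrac12\delta^2+\tfrac1{48}(\ell(y)+\ell(z))\delta^4$$
satisfies $\DD\Gamma_0=Q$. In normal coordinates at $x$, let $G_j(\Gamma)$ be the matrix of derivatives of $\Gamma$ at $(0,0)$ of order at most $j$ in each variable. We have
$$\delta^2=|y-z|^2-\tfrac K3\big(|y|^2|z|^2-\la y,z\ra^2\big)+\text{terms of order}\geq5 .$$
So the terms of $\Gamma_0$ of degree at most two in each variable are
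$$\Big(b-\frac{|y|^2}{2b}\Big)\Big(b-\frac{|z|^2}{2b}\Big)+\la y,z\ra+\frac{2K-\tau-b^{-2}}4|y|^2|z|^2+\frac{K-\tau}2\la y,z\ra^2 .$$
Hence $G_2(\Gamma_0)$ is positive definite.

Choose a map $\varphi_1$ on $\Sigma$ whose derivatives of orders $0,\dots,4$ are linearly independent at each point. The monomials of degree at most four in the components of an embedding will do. Scale it down so that $G_2(\Gamma_1)>0$ for $\Gamma_1=\Gamma_0-\la\varphi_1(y),\varphi_1(z)\ra$. For $\varphi$ near $\varphi_1$, the linearisation of $\DD$ is
$$v\mapsto2(m_0,\ m_1'-m_2,\ m_2''-2m_3'+m_4),\qquad m_j=\la v,\varphi^{(j)}\ra .$$
Any $m_0,\dots,m_4$ are realised by a unique $v$ in the span of the derivatives of $\varphi$ of order at most four. Taking $m_1=m_3=0$, we get a right inverse which is a differential operator, and so a smooth tame family of right inverses. By the Nash--Moser theorem \cite[III.1.1.3]{Ha}, $\DD$ is locally surjective at $\varphi_1$. Thus, for some $s$, its image contains all smooth sections sufficiently $C^s$-close to $\DD\varphi_1$.

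For $j\geq3$, adding $t_j(-1)^j|y-z|^{2j}$ to $\Gamma$ changes neither $\DD\Gamma$ nor $G_{j-1}$. It changes $G_j$ only in the block of bidegree $(j,j)$, by $t_j$ times a positive definite matrix. Indeed, $|y-z|^{2j}$ is a positive multiple of $\int_{S^1}\la\omega,y-z\ra^{2j}d\omega$. Choosing $t_3,\dots,t_{s+2}$ successively large, we turn $\Gamma_1$ into a function with $G_{s+2}>0$. This matrix is the Gram matrix of the derivatives at $x$ of a polynomial map $\varphi_2$.

Then $\varepsilon=Q-\DD\varphi_1-\DD\varphi_2$ is $O(|y|^{s+1})$. So $\chi\varepsilon$ is arbitrarily $C^s$-small for a suitable cut-off function $\chi$ equal to $1$ near $x$. Solve $\DD\tilde\varphi_1=\DD\varphi_1+\chi\varepsilon$ and take $\varphi=(\tilde\varphi_1,\varphi_2)$.
\end{proof}

In the last statement, symmetric $R$-spaces include round spheres and carry the metrics of their standard embeddings, at any scale.

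\begin{teo}
A regular point of a Riemannian manifold has a neighbourhood admitting a semi-parallel isometric immersion into some Euclidean space if and only if the metric is, near that point, a Riemannian product of factors of the following kinds:
\begin{itemize}
\item[(i)] Euclidean spaces and irreducible symmetric $R$-spaces;
\item[(ii)] surfaces of positive curvature;
\item[(iii)] cones $dt^2+t^2g_F$, where $F$ is a surface or a space of constant curvature, with curvature greater than $1$.
\end{itemize}
\end{teo}

\begin{proof}
Given such an immersion, Theorem \ref{main} shows that the metric is $g_0+\sum\rho_i^2g_i$. Here $g_0$ is flat and the $\rho_i$ are affine functions with orthogonal gradients. So the metric is the product of a flat metric, the metrics $g_i$ with $\tau_i=0$, and the cones $dt^2+t^2\tau_ig_i$ with $\tau_i>0$. The fibres of kinds (U) and (S) constructed in the proof of that theorem have constant curvature $\kappa+\tau_i$, and $\kappa>0$ because $c=0$. Fibres of kind (V) have curvature greater than $\tau_i$ by definition. This gives the list.

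Conversely, products of semi-parallel immersions are semi-parallel, so we may treat the factors separately. Those in (i) have parallel immersions. For (ii) use Proposition \ref{exist} with $\tau=0$. In (iii), immerse $F$ locally into a unit sphere by a map $\varphi$, either as a small sphere or by Proposition \ref{exist} with $\tau=1$. Then $(t,y)\mapsto t\varphi(y)$ is an admissible multi-rotation whose profile is a ray.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} E. Backes, H. Reckziegel, {\it On symmetric submanifolds of spaces of constant curvature}, Math. Ann. 263 (1983), 419--433.

\bibitem{De1} J. Deprez, {\it Semi-parallel surfaces in Euclidean space}, J. Geom. 25 (1985), 192--200.

\bibitem{De2} J. Deprez, {\it Semi-parallel hypersurfaces}, Rend. Sem. Mat. Univ. Politec. Torino 44 (1986), 303--316.

\bibitem{DN} F. Dillen, S. N\"olker, {\it Semi-parallelity, multi-rotation surfaces and the helix-property}, J. Reine Angew. Math. 435 (1993), 33--63.

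\bibitem{F} D. Ferus, {\it Symmetric submanifolds of Euclidean space}, Math. Ann. 247 (1980), 81--93.

\bibitem{Ha} R. S. Hamilton, {\it The inverse function theorem of Nash and Moser}, Bull. Amer. Math. Soc. 7 (1982), 65--222.

\bibitem{HY} J.-M. Hwang, K. Yamaguchi, {\it Characterization of Hermitian symmetric spaces by fundamental forms}, Duke Math. J. 120 (2003), 621--634.

\bibitem{KN} I. Kath, P.-A. Nagy, {\it A splitting theorem for higher order parallel immersions}, Proc. Amer. Math. Soc. 140 (2012), 2873--2882.

\bibitem{KoN} S. Kobayashi, T. Nagano, {\it On filtered Lie algebras and geometric structures I, III}, J. Math. Mech. 13 (1964), 875--907; 14 (1965), 679--706.

\bibitem{La} J. M. Landsberg, {\it Griffiths--Harris rigidity of compact Hermitian symmetric spaces}, J. Differential Geom. 74 (2006), 395--405.

\bibitem{L01} \"U. Lumiste, {\it Semiparallel submanifolds with plane generators of codimension two in a Euclidean space}, Proc. Estonian Acad. Sci. Phys. Math. 50 (2001), 115--123.

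\bibitem{L03} \"U. Lumiste, {\it Semiparallel isometric immersions of 3-dimensional semisymmetric Riemannian manifolds}, Czechoslovak Math. J. 53 (2003), 707--734.

\bibitem{L04} \"U. Lumiste, {\it Riemannian manifolds of conullity two admitting semiparallel isometric immersions}, Proc. Estonian Acad. Sci. Phys. Math. 53 (2004), 203--217.

\bibitem{Lbook} \"U. Lumiste, {\it Semiparallel Submanifolds in Space Forms}, Springer, New York, 2009.

\bibitem{Mo} J. D. Moore, {\it Isometric immersions of Riemannian products}, J. Differential Geom. 5 (1971), 159--168.

\bibitem{Na} J. Nash, {\it The imbedding problem for Riemannian manifolds}, Ann. of Math. 63 (1956), 20--63.

\bibitem{No} S. N\"olker, {\it Isometric immersions of warped products}, Differential Geom. Appl. 6 (1996), 1--30.

\bibitem{Si} J. Simons, {\it Minimal varieties in Riemannian manifolds}, Ann. of Math. 88 (1968), 62--105.

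\bibitem{Sz} Z. I. Szab\'o, {\it Structure theorems on Riemannian spaces satisfying $R(X,Y)\cdot R=0$. I. The local version}, J. Differential Geom. 17 (1982), 531--582.

\bibitem{Tak} M. Takeuchi, {\it Parallel submanifolds of space forms}, in: Manifolds and Lie Groups, Progr. Math. 14, Birkh\"auser, 1981, 429--447.

\bibitem{Ya} K. Yamaguchi, {\it Differential systems associated with simple graded Lie algebras}, Adv. Stud. Pure Math. 22 (1993), 413--494.

\end{thebibliography}

\end{document}
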